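\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\wid}{width}

\title{Point sets with no three points in a narrow strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We place $n$ points in the unit square so that any strip containing three of them has width at least $n^{-3/2-o(1)}$. The best previous exponent in this problem of Motzkin and Schmidt was about $1.883$. As a consequence, one can choose $N^{2/3-o(1)}$ squares of an $N\times N$ grid so that no line meets three of them.
\end{abstract}

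\maketitle

\section{Introduction}\label{sec:intro}

A \emph{strip} is the closed region between two parallel lines, and the \emph{width} of a bounded set is the least width of a strip containing it. For a finite set $P\subset\R^2$ with at least three points, put
\[
\Phi(P)=\min\{\wid\{z_1,z_2,z_3\} : z_1,z_2,z_3\in P \text{ distinct}\}.
\]
The problem of Motzkin and Schmidt \cite[\S11.2]{BMP} concerns the size of
\[
\Phi(n)=\sup\{\Phi(P): P\subset[0,1]^2,\ |P|=n\}.
\]
Cutting the square into vertical strips shows that $\Phi(n)=O(1/n)$. Erd\H{o}s's parabola modulo a prime gives $\Phi(n)\gg n^{-2}$. The strongest lower bound we know in the literature is due to Bhowmick and Gottwald \cite{BG}, and its exponent is $194/103=1.883\ldots$. We lower the exponent to $3/2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n\ge16$,
\[
\Phi(n)\ge n^{-3/2}\exp\bigl(-C\sqrt{\log n\,\log\log n}\bigr).
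\]
\end{theorem}

The construction is explicit. It also yields a single sequence that works for every $n$, as the construction in \cite{BG} does.

\begin{theorem}\label{thm:sequence}
For every $\epsilon>0$ there are $c(\epsilon)>0$ and a sequence of distinct points $z_1,z_2,\ldots$ in $[0,1]^2$ such that, for all $n\ge3$,
\[
\Phi(\{z_1,\ldots,z_n\})\ge c(\epsilon)\,n^{-3/2-\epsilon}.
\]
\end{theorem}

Prescribing the width instead of the number of points gives a bound in the tube occupancy problem. The exponent $2/3$ below improves the exponent $0.530\ldots$ of \cite{BG}.

\begin{corollary}\label{cor:squares}
Divide $[0,1]^2$ into $N^2$ closed squares of side $1/N$. One can choose $N^{2/3-o(1)}$ of them so that every line meets at most two of the chosen squares.
\end{corollary}

These results do not determine the order of $\Phi(n)$. We prove no new upper bound, and the exponents between $1$ and $3/2$ are left undecided.\\

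Here is why the exponent $3/2$ appears. For a prime $p$, three of the points $(u,\ u^2\bmod p)$ have an integer determinant that is nonzero modulo $p$. This argument sees the second coordinate only modulo $p$. We may therefore use a grid with about $p$ columns and $p^2$ rows, and replace each point by all the points of its column in the same residue class. After scaling to the unit square, three points from different columns have determinant at least of order $p^{-3}$. That remains true when each point moves by a small multiple of $p^{-3}$.

Each column can thus hold any set of thickness about $p^{-3}$ whose heights lie within about $p^{-3}$ of a progression with step about $1/p$. The horizontal coordinates of the whole configuration have exactly this form. So a copy of the configuration, with its coordinates exchanged and then compressed, fits inside each of its own columns. Two rounds of this substitution produce about $p^2$ squares of side about $p^{-3}$.

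To make this precise, fix a prime $p\ge5$ and put $B=4p$. For a \emph{letter} $u\in\{0,\ldots,p-1\}$, let $q(u)\in\{0,\ldots,p-1\}$ be the residue of $u^2$ modulo $p$. Define
\begin{equation}\label{eq:maps}
\gamma(u)=\Bigl(\frac{u}{B},\frac{q(u)}{B^2}\Bigr),
\qquad
L(x,y)=\Bigl(\frac{y}{B^3},\,x\Bigr).
\end{equation}
To a word $\mathbf u=(u_0,u_1,\ldots)$, with only finitely many nonzero letters, we attach the point
\begin{equation}\label{eq:Z}
Z(\mathbf u)=\sum_{t\ge0}L^t\gamma(u_t).
\end{equation}
Finite words are padded with zeros.

\begin{proposition}\label{prop:sets}
Let $m\ge2$ and $h\ge2$ be integers, and let $p\ge2mh$ be prime. Put
\[
S_t=\{th,\,th+1,\,\ldots,\,th+h-1\},\qquad
P=Z(S_0\times\cdots\times S_{m-1}).
\]
Then $P$ consists of $h^m$ points of $[0,1/4]^2$, and
\[
\Phi(P)\ge B^{-3\lfloor m/2\rfloor-3}.
\]
\end{proposition}

The case $m=5$ already gives $\Phi(n)\gg n^{-9/5}$. Theorem~\ref{thm:main} comes from letting $m$ grow.

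The sketch above deals with three points that separate at the same stage. We must also treat a close pair together with a distant third point, and this is the reason for using a different alphabet $S_t$ at each stage. By a \emph{chord} we mean a vector $w=Z(\mathbf u)-Z(\mathbf u')$ with $u_0\ne u_0'$, recorded together with its two words. Its \emph{modular slope} is
\[
s(w)=u_0+u_0'\pmod p .
\]
One estimate for chords handles both kinds of triple.

\begin{lemma}\label{lem:det}
Let $w$ and $\tilde w$ be chords, and let $r\ge0$ be an integer. If $r$ is even, assume that $s(w)\ne s(\tilde w)$. Then
\[
|\det(w,L^r\tilde w)|\ge\tfrac12\,B^{-3\lfloor r/2\rfloor-3}.
\]
\end{lemma}

Section~\ref{sec:facts} lists the elementary facts we use. In Section~\ref{sec:digits} we compute the leading digits of a chord, and in Section~\ref{sec:det} we deduce Lemma~\ref{lem:det}. Proposition~\ref{prop:sets} follows in Section~\ref{sec:sets}. We choose the parameters in Section~\ref{sec:parameters} and build the infinite sequence in Section~\ref{sec:sequence}.\\

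According to \cite{BG}, Motzkin raised the problem in the early 1960s and Schmidt posed it again independently. Their conjecture is that $\Phi(n)=o(1/n)$. Beck \cite{B} proved this for sets with one point in each cell of a square grid, and Bhowmick and Gottwald proved $\Phi(n)\le(3/4+o(1))/n$ in general. Replacing width by area gives Heilbronn's triangle problem, for which Cohen, Pohoata and Zakharov \cite{CPZ} have the upper bound $n^{-7/6+o(1)}$. Lower bounds for area imply lower bounds for width. These include Erd\H{o}s's bound, recorded by Roth \cite{R}, the logarithmic gain of Koml\'os, Pintz and Szemer\'edi \cite{KPS}, and the small power gain in \cite{O}. Corollary~\ref{cor:squares} belongs to a problem studied by Carbery \cite{C} and by Demeter and Zhang \cite{DZ}: can one choose $N$ of the squares with only $O(1)$ on each line? Bourgain popularized that question as a model for the existence of uniformly bounded spherical harmonics on $S^2$.

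We borrow two ideas. The first is Erd\H{o}s's parabola. The second, from \cite{BG}, is to use a recursive construction in which chords created at different depths have different slopes. There the slopes are separated by repeated shears, and we follow that method in Section~\ref{sec:sequence}. In the main construction we separate them modulo $p$ instead. We also recall that \cite{O} controls a determinant through one of its digits in a large base, although we use no result from that paper. The new ingredient is the exchange of coordinates in \eqref{eq:maps}. It lets each stage store its residue in digits that the next stage leaves empty.

\section{Some facts from geometry and arithmetic}\label{sec:facts}

Matrix norms are Euclidean operator norms.

\begin{fact}\label{fact:width}
\textbf{(Width from a determinant)}
If $\{z_1,z_2,z_3\}$ has diameter at most $D$, where $D>0$, then
\[
\wid\{z_1,z_2,z_3\}\ge\frac{|\det(z_3-z_1,\,z_2-z_1)|}{D}.
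\]
\end{fact}

Indeed, if the points lie in a strip of width $\delta$, then they lie in a $\delta\times D$ rectangle. A triangle occupies at most half the area of a rectangle containing it.

\begin{fact}\label{fact:stability}
\textbf{(Stability of width)}
Moving each point of a set by at most $\eta$ changes its width by at most $2\eta$. If $T$ is an invertible linear map, then
\[
\wid(TE)\ge\wid(E)/\|T^{-1}\|.
\]
Any two distinct points of $P$ are at distance at least $\Phi(P)$.
\end{fact}

The first two statements follow by writing $\wid(E)$ as the minimum, over unit vectors $e$, of $\sup_{z,z'\in E}e\cdot(z-z')$. For the last, add any third point to the pair and take a strip parallel to the line from it to one of the two.

\begin{fact}\label{fact:bertrand}
\textbf{(Bertrand's postulate)}
For every integer $M\ge1$ there is a prime $p$ with $M\le p\le2M$.
\end{fact}

We will also use the following identities, which are immediate from \eqref{eq:maps}:
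\begin{equation}\label{eq:L}
L^2=B^{-3}I,\qquad |\det L|=B^{-3},\qquad \|L^t\|=B^{-3\lfloor t/2\rfloor}\quad(t\ge0).
\end{equation}

\section{The leading digits of a chord}\label{sec:digits}

Writing out \eqref{eq:Z}, the coordinates of $Z(\mathbf u)=(x,y)$ are
\[
x=\sum_{k\ge0}\Bigl(\frac{u_{2k}}{B^{3k+1}}+\frac{q(u_{2k+1})}{B^{3k+5}}\Bigr),
\qquad
y=\sum_{k\ge0}\Bigl(\frac{u_{2k+1}}{B^{3k+1}}+\frac{q(u_{2k})}{B^{3k+2}}\Bigr).
\]
In each sum, no power of $B$ occurs twice and every numerator is at most $p-1$. Since $(p-1)/(B-1)<1/4$, it follows that
\begin{equation}\label{eq:box}
Z(\mathbf u)\in[0,1/4)^2\qquad\text{for every word }\mathbf u.
\end{equation}
The digits of $x$ in the second and third places are zero. The next lemma records the effect of this gap.

\begin{lemma}\label{lem:digits}
Every chord $w=(w_1,w_2)$ has the form
\begin{equation}\label{eq:normal}
w_1=\frac1B\Bigl(a+\frac{\theta}{B^2}\Bigr),
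\qquad
w_2=\frac1{B^2}\Bigl(c+\frac{\theta'}{B}\Bigr),
\end{equation}
where $|\theta|,|\theta'|<1/4$, and $a$ and $c$ are integers satisfying
\[
1\le|a|<p=\frac B4,\qquad |c|<\frac{B^2}4,\qquad c\equiv a\,s(w)\pmod p.
\]
In particular,
\begin{equation}\label{eq:size}
\frac{0.99}{B}\le|w_1|<\frac14,\qquad |w_2|<\frac14 .
\end{equation}
\end{lemma}

\begin{proof}
Let $(x,y)=Z(u_0,u_1,\ldots)$, and write
\[
(x^{(1)},y^{(1)})=Z(u_1,u_2,\ldots),\qquad (x^{(2)},y^{(2)})=Z(u_2,u_3,\ldots).
\]
The recursion $Z(u_0,u_1,\ldots)=\gamma(u_0)+LZ(u_1,u_2,\ldots)$, applied twice, gives
\[
x=\frac{u_0}{B}+\frac{y^{(1)}}{B^3},\qquad
y=\frac{q(u_0)}{B^2}+x^{(1)},\qquad
x^{(1)}=\frac{u_1}{B}+\frac{y^{(2)}}{B^3}.
\]
Hence
\begin{equation}\label{eq:point}
Bx=u_0+\frac{y^{(1)}}{B^2},\qquad
B^2y=\bigl(q(u_0)+Bu_1\bigr)+\frac{y^{(2)}}{B}.
\end{equation}
The integer $q(u_0)+Bu_1$ is congruent to $u_0^2$ modulo $p$, because $p$ divides $B$. It is nonnegative and at most $B^2y$, so by \eqref{eq:box} it is less than $B^2/4$. Also $y^{(1)},y^{(2)}\in[0,1/4)$.

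Now subtract the equations \eqref{eq:point} for the two words defining $w$. This gives \eqref{eq:normal} with the stated bounds, with $a=u_0-u_0'$, and with
\[
c\equiv u_0^2-(u_0')^2=a(u_0+u_0')\pmod p .
\]
The lower bound in \eqref{eq:size} holds because $|a|\ge1$ and $B\ge20$. The upper bounds follow from \eqref{eq:box}.
\end{proof}

\section{Proof of Lemma~\ref{lem:det}}\label{sec:det}

Since $L^2=B^{-3}I$, increasing $r$ by $2$ multiplies the determinant by $B^{-3}$. It is enough to treat $r=0$ and $r=1$.

Suppose that $r=0$. Write $w$ as in \eqref{eq:normal}, and use tildes for the corresponding quantities of $\tilde w$. Expanding,
\[
B^3\det(w,\tilde w)=(a\tilde c-\tilde ac)+E,
\]
where
\[
E=\frac{a\tilde\theta'-\tilde a\theta'}{B}
+\frac{\theta\tilde c-\tilde\theta c}{B^2}
+\frac{\theta\tilde\theta'-\tilde\theta\theta'}{B^3}.
\]
The bounds in Lemma~\ref{lem:digits} give
\[
|E|\le\frac18+\frac18+\frac1{8B^3}<\frac12 .
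\]
The main term is an integer, and
\[
a\tilde c-\tilde ac\equiv a\tilde a\,\bigl(s(\tilde w)-s(w)\bigr)\pmod p .
\]
None of the three factors on the right is divisible by $p$. The main term therefore has absolute value at least $1$, and $|\det(w,\tilde w)|\ge\frac12B^{-3}$.

Suppose that $r=1$. Then $L\tilde w=(B^{-3}\tilde w_2,\,\tilde w_1)$, and \eqref{eq:size} gives
\[
|\det(w,L\tilde w)|
=\Bigl|w_1\tilde w_1-\frac{w_2\tilde w_2}{B^3}\Bigr|
\ge\frac{0.98}{B^2}-\frac1{16B^3}
\ge\frac1{2B^3}.
\]
This case needs no assumption on the modular slopes. \qed

\section{Proof of Proposition~\ref{prop:sets}}\label{sec:sets}

If two words first differ in position $t$, then the difference of their points is $L^tw$, where $w$ is a chord whose first letters lie in $S_t$. This vector is nonzero by \eqref{eq:size}. So $|P|=h^m$, and $P\subset[0,1/4]^2$ by \eqref{eq:box}.

The sum of two letters of $S_t$ lies in the interval $[2th,\,2(t+1)h)$. For $0\le t<m$ these intervals are disjoint, and they are contained in $[0,p)$ because $p\ge2mh$. Consequently,
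\begin{equation}\label{eq:slopes}
\text{chords with first letters in different alphabets have different modular slopes.}
\end{equation}

Take three distinct points $z_1,z_2,z_3\in P$. Let $t$ be the first position at which their words are not all equal. Label the points so that, in position $t$, the letter of $z_3$ differs from the other two. Let $t+r$ be the first position at which the words of $z_1$ and $z_2$ differ. Then $r\ge0$ and $t+r\le m-1$, and
\[
z_3-z_1=L^tw,\qquad z_2-z_1=L^{t+r}\tilde w,
\]
where $w$ and $\tilde w$ are chords with first letters in $S_t$ and $S_{t+r}$, respectively.

We claim that $s(w)\ne s(\tilde w)$. If $r>0$, this is \eqref{eq:slopes}. If $r=0$, the three words have distinct letters $v_1,v_2,v_3$ in position $t$, and
\[
s(w)-s(\tilde w)\equiv(v_1+v_3)-(v_1+v_2)=v_3-v_2\not\equiv0\pmod p .
\]
Lemma~\ref{lem:det} and \eqref{eq:L} now give
\[
|\det(z_3-z_1,\,z_2-z_1)|
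=B^{-3t}\,|\det(w,L^r\tilde w)|
\ge\tfrac12\,B^{-3t-3\lfloor r/2\rfloor-3}.
\]

The three words agree before position $t$, so the three points lie in one translate of $L^t[0,1/4]^2$. By \eqref{eq:L}, this set has diameter at most $\frac12B^{-3\lfloor t/2\rfloor}$. Fact~\ref{fact:width} yields
\[
\wid\{z_1,z_2,z_3\}\ge B^{-3(\lceil t/2\rceil+\lfloor r/2\rfloor)-3}.
\]
Finally, $\lceil t/2\rceil+\lfloor r/2\rfloor$ is an integer not exceeding $(t+r+1)/2\le m/2$. It is therefore at most $\lfloor m/2\rfloor$. \qed

\section{Choice of parameters and proof of Theorem~\ref{thm:main}}\label{sec:parameters}

Given $n\ge16$ and $m\ge2$, put $h=\lceil n^{1/m}\rceil$, so that $2\le h\le2n^{1/m}$. By Fact~\ref{fact:bertrand} there is a prime $p\in[2mh,4mh]$. Then
\[
B\le16mh\le32m\,n^{1/m}.
\]
The set in Proposition~\ref{prop:sets} has at least $n$ points, and discarding points cannot decrease $\Phi$. Hence
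\begin{equation}\label{eq:general}
\Phi(n)\ge\bigl(32m\,n^{1/m}\bigr)^{-3\lfloor m/2\rfloor-3}
\ge n^{-3/2}\,n^{-3/m}\,(32m)^{-3m/2-3}.
\end{equation}
With $m=5$, the first inequality is the bound $\Phi(n)\gg n^{-9/5}$ mentioned in the introduction. For Theorem~\ref{thm:main}, take
\[
m=\Bigl\lceil\sqrt{\log n/\log\log n}\,\Bigr\rceil\ge2 .
\]
Both $(3/m)\log n$ and $(3m/2+3)\log(32m)$ are then $O(\sqrt{\log n\,\log\log n})$, so \eqref{eq:general} proves the theorem. \qed

\begin{proof}[Proof of Corollary~\ref{cor:squares}]
With $C>0$ as in Theorem~\ref{thm:main}, put
\[
n=\Bigl\lfloor N^{2/3}\exp\bigl(-C\sqrt{\log N\,\log\log N}\bigr)\Bigr\rfloor .
\]
For large $N$, the theorem provides an $n$-point set $P\subset[0,1]^2$ with $\Phi(P)>3/N$. For each point of $P$, choose a grid square containing it. These squares are distinct, because the points are more than $3/N$ apart by Fact~\ref{fact:stability}. If a line met three of the squares, the three corresponding points would be within $\sqrt2/N$ of that line. They would then lie in a strip of width $2\sqrt2/N<3/N$, which is impossible.
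\end{proof}

\section{Shears and proof of Theorem~\ref{thm:sequence}}\label{sec:sequence}

A fixed prime has room for only finitely many of the alphabets $S_t$. To continue indefinitely, we iterate the whole set $P$ and separate the slopes of different generations by shears, as in \cite{BG}. The first step is to put $P$ on a Lipschitz graph.

\begin{lemma}\label{lem:graph}
With the parameters of Proposition~\ref{prop:sets}, put $\omega=\frac12B^{-3m/2-5}$. There is a set $Q$ of $h^m$ points, containing the origin and of diameter at most $1$, such that $\Phi(Q)\ge\omega$ and every line through two points of $Q$ has slope in $[-1/2,1/2]$.
\end{lemma}

\begin{proof}
Let $T(x,y)=(x+y/B,\ y/B^2)$. Its inverse is $(x,y)\mapsto(x-By,\ B^2y)$, so $\|T^{-1}\|\le2B^2$. By Fact~\ref{fact:stability}, $\Phi(TP)\ge\omega$. Since $\|T\|\le2$, the diameter of $TP$ is at most $1$.

By \eqref{eq:L}, a difference of two points of $P$ is a scalar multiple of $w$ or of $Lw$, for some chord $w$. We have
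\[
Tw=\Bigl(w_1+\frac{w_2}{B},\ \frac{w_2}{B^2}\Bigr),\qquad
TLw=\Bigl(\frac{w_1}{B}+\frac{w_2}{B^3},\ \frac{w_1}{B^2}\Bigr).
\]
By \eqref{eq:size}, in both vectors the first coordinate has absolute value at least $1/(2B^2)$, and the second has absolute value at most $1/(4B^2)$. So the slopes lie in $[-1/2,1/2]$. Take for $Q$ a translate of $TP$ containing the origin.
\end{proof}

Put $\rho=\omega/200$ and $A(x,y)=\rho\,(x,\ y+2x)$. For $k\ge0$,
\begin{equation}\label{eq:A}
A^k(x,y)=\rho^k(x,\ y+2kx),\qquad \|A^{\pm k}\|\le(2k+1)\rho^{\pm k}.
\end{equation}
For a sequence $\mathbf g=(g_0,g_1,\ldots)$ in $Q$ with finitely many nonzero terms, let
\[
W(\mathbf g)=\sum_{k\ge0}A^kg_k .
\]
Since every $|g_k|\le1$,
\begin{equation}\label{eq:tail}
|W(\mathbf g)-g_0|\le\sum_{k\ge1}(2k+1)\rho^k\le4\rho=\frac{\omega}{50}.
\end{equation}
All these points therefore lie in $[-2,2]^2$, and any two are at distance at most $2$.

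Suppose that $g_0\ne g_0'$, and let $v=(v_1,v_2)=W(\mathbf g)-W(\mathbf g')$. The vector $g_0-g_0'$ has length at least $\omega$ and slope in $[-1/2,1/2]$. Its first coordinate thus has absolute value at least $0.89\,\omega$. By \eqref{eq:tail}, $v$ differs from it by at most $0.04\,\omega$. Hence
\begin{equation}\label{eq:v}
|v_1|\ge0.85\,\omega,\qquad |v_2/v_1|\le3/4 .
\end{equation}
In particular, $W$ is injective.

Let $Q_l$ be the set of points $W(\mathbf g)$ with $g_k=0$ for all $k\ge l$. We claim that
\begin{equation}\label{eq:Ql}
\Phi(Q_l)\ge\frac{\omega^2\rho^l}{12\,l}\qquad(l\ge1).
\end{equation}
Take three distinct points of $Q_l$. As in Section~\ref{sec:sets}, let $k$ be the first position at which their sequences are not all equal, with the third point splitting off there. Let $k+r\le l-1$ be the first position at which the other two differ. Subtract the common initial sum and apply $A^{-k}$. The resulting triple is again of the form $W(\mathbf g),W(\mathbf g'),W(\mathbf g'')$, and we now bound its width.

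If $r=0$, it lies within $\omega/50$ of three distinct points of $Q$. By Fact~\ref{fact:stability}, its width is at least $\omega-\omega/25\ge\omega^2/6$. If $r\ge1$, two of its sides are $v$ and $A^r\tilde v$, where both $v$ and $\tilde v$ satisfy \eqref{eq:v}. By \eqref{eq:A},
\[
|\det(v,A^r\tilde v)|
=\rho^r|v_1\tilde v_1|\,\Bigl|2r+\frac{\tilde v_2}{\tilde v_1}-\frac{v_2}{v_1}\Bigr|
\ge\frac{\rho^r(0.85\,\omega)^2}{2}
\ge\frac{\rho^r\omega^2}{3}.
\]
The triple has diameter at most $2$, so Fact~\ref{fact:width} shows that its width is at least $\rho^r\omega^2/6$. In both cases, undoing $A^{-k}$ gives an original width of at least
\[
\frac{\rho^{k+r}\omega^2}{6(2k+1)},
\]
by Fact~\ref{fact:stability} and \eqref{eq:A}. This proves \eqref{eq:Ql}.

The sets $Q_l$ are nested, and $|Q_l|=h^{ml}$. Enumerate $Q_1$, then $Q_2\setminus Q_1$, and so on, and map $[-2,2]^2$ onto the unit square by a similarity. The first $n$ points come from $Q_l$ with $l=\lceil\log n/\log(h^m)\rceil$. So \eqref{eq:Ql} gives, for $n\ge3$,
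\[
\Phi(\{z_1,\ldots,z_n\})\gg_{m,h}\frac{n^{-\alpha}}{\log n},
\qquad
\alpha=\frac{\log(1/\rho)}{m\log h}.
\]
Choose $p\in[2mh,4mh]$ by Fact~\ref{fact:bertrand}. Then $1/\rho=400B^{3m/2+5}$ with $8mh\le B\le16mh$, so $\alpha\to3/2+5/m$ as $h\to\infty$ with $m$ fixed. Given $\epsilon$, take $m\ge2$ with $5/m<\epsilon$, and then $h$ so large that $\alpha<3/2+\epsilon$. The strict inequality absorbs the logarithm. \qed

\section{Conclusion}\label{sec:conc}

Together with the pigeonhole bound, Theorem~\ref{thm:main} gives
\[
n^{-3/2-o(1)}\le\Phi(n)\ll n^{-1}.
\]
A sharper analysis of our sets cannot improve the exponent. When $h\ge3$, three points whose words differ only in the last letter lie in a translate of $L^{m-1}[0,1/4]^2$. This rectangle has width less than $B^{-3\lfloor m/2\rfloor}$, so Proposition~\ref{prop:sets} is accurate to within a factor $B^3$. The same triples span an area less than $B^{-3(m-1)}$. The construction thus gives nothing for Heilbronn's problem, and its gain comes from dividing the determinant by a short side.

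In the base $B$ expansion of either coordinate, every third digit is zero. These empty places absorb the carries in the determinant, and they account for the ratio $3/2$. It would be interesting to know whether several stages can share one empty place, or whether $\Phi(n)=n^{-3/2+o(1)}$.

\end{document}
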